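# Ribbon homology cobordisms and Floer homology: a proof by sliding a handle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daemi, Lidman, Vela-Vick and Wong proved that ribbon homology cobordisms induce split injections on Heegaard and instanton Floer homology. We give a short proof that uses no formula for surgery on loops. Dragging one foot of a 1-handle around a loop acts on Floer homology by a matrix $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$. Such matrices commute, and the theorem reduces to a determinant.

## 1. Introduction

Manifolds are smooth, compact, connected and oriented. A cobordism $W:Y_-\to Y_+$ is *ribbon* if it is built from $Y_-\times I$ by attaching interior 1- and 2-handles. Write $\overline W:Y_+\to Y_-$ for its reverse and $D(W)=\overline W\circ W$ for its double.

We prove the main theorem of [DLVW], their Theorem 1.19, in all the precise forms given in their Section 4. Their results on fundamental groups and character varieties are independent of it and are not treated here.

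**Theorem 1.** *Let $W:Y_-\to Y_+$ be a ribbon rational homology cobordism, and put $d=|H_1(W,Y_-;\mathbb Z)|$. Then $F(W)$ includes $F(Y_-)$ into $F(Y_+)$ as a summand in each of the following cases.*

**(a)** *$d$ is odd, that is, $W$ is a $\mathbb Z/2$-homology cobordism, and $F$ is $\widehat{HF}$, $HF^+$, $HF^-$, $HF^\infty$ or $SFH$ over $\mathbb F_2$. Moreover $F(D(W))=\mathrm{id}$.*

**(b)** *$F$ is $I^\sharp$ or $SHI$ over $\mathbb Q$. Moreover $F(D(W))=\pm d\cdot\mathrm{id}$.*

**(c)** *$Y_\pm$ are integer homology spheres, and $F$ is Floer's group $I$ or one of the equivariant groups $\hat I,\check I,\bar I$, over $\mathbb Q$. Moreover $I(D(W))=\mathrm{id}$.*

*If $d$ is odd, then also $\widehat{HFI}(Y_-)$ is isomorphic to a summand of $\widehat{HFI}(Y_+)$.*

Here $Y_\pm$ are balanced sutured manifolds for $SFH$ and $SHI$, and closed otherwise.

**Previous proofs.** The use of the double goes back to Zemke's theorem on ribbon concordance [Z1]. Levine–Zemke [LZ] and Kang [Ka] gave formal versions of that theorem for link homologies.

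The proof in [DLVW] presents $D(W)$ as surgery on loops in $(Y_-\times I)\mathbin\#m(S^1\times S^3)$. It then applies a formula equating surgery on a loop with the action of its homology class. In Heegaard Floer theory, the formula is derived from the graph TQFT for disconnected manifolds, or from the link TQFT [Z3, Proposition 5.4]. In instanton theory it is Donaldson's gluing theorem [Do, Theorem 7.16], supplemented by a compactness lemma and a connected-sum vanishing theorem. The later extensions by Guth [Gu] and Nguyen [Ng] also use surgery on loops. I know of no other complete proof.

**What is new.** Theorem 2 below shows that functoriality and one exactness property suffice. In Heegaard Floer theory that property holds by the definition of the 1- and 3-handle maps. In instanton theory it is a dimension count. Homology spheres are then handled by the five lemma.

No formula for surgery on loops, $H_1$-action, graph cobordism or disconnected manifold appears. Part (a) is also stronger than in [DLVW]. There the double is shown to act as the identity only on $\widehat{HF}$, and the sutured summand is not identified with the image of the cobordism map.

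Sections 2–4 prove all the summand statements and the formulas in (a) and (b). Section 5 is needed only for the supplementary formula in (c), and is the only place where we do any analysis.

## 2. The formal theorem

Fix a closed surface $\Sigma$ and a class of 3-manifolds with boundary $\Sigma$ that is closed under connected sum with $S^1\times S^2$. Morphisms are cobordisms that are products along $\Sigma$, up to diffeomorphism rel boundary. Diffeomorphisms count as morphisms through their mapping cylinders. Let $F$ be a functor from this category to modules over a ring.

We also allow the instanton sign convention. There $\Sigma$ is capped off by a fixed piece, and $F(X)$ depends on a *homology orientation* of the capped cobordism $X:M_1\to M_2$. This is an orientation of $H^1(X)\oplus H^+(X)\oplus H^1(M_2)$, and reversing it negates $F(X)$. Homology cobordisms, including mapping cylinders, have a canonical one.

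Let $S:M\to M'=M\mathbin\#(S^1\times S^2)$ be a 1-handle cobordism, and let $T=\overline S$ be the corresponding 3-handle cobordism. Our only hypothesis is that, for every $M$,

$$F(M)\xrightarrow{F(S)}F(M')\xrightarrow{F(T)}F(M)\quad\text{is exact at }F(M').\tag{E}$$

**Theorem 2.** *Assume (E). Let $W$ be built on $Y$ from $m$ 1-handles and $m$ 2-handles. Let $c_{ij}$ be the intersection number of the $i$th belt sphere with the $j$th attaching circle. Then*
$$F(D(W))=\pm\det(c_{ij})\cdot\mathrm{id}_{F(Y)}.$$

A ribbon rational homology cobordism has equally many 1- and 2-handles, and $|\det(c_{ij})|=d$. So when $d$ is invertible, $\pm d^{-1}F(\overline W)$ is a left inverse of $F(W)$.

To keep track of framings, let $\mathrm{Fr}(M)\cong M\times SO(3)$ be the oriented frame bundle, and put
$$\mathcal H(M)=H_1(\mathrm{Fr}(M))\cong H_1(M)\oplus\mathbb Z/2 .$$
An oriented framed knot $K$ gives a loop of frames, hence a class $[K]\in\mathcal H(M)$. Every class arises in this way.

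### Step 1. Slides act through homology

Let $B_0,B_1\subset M$ be the feet of the 1-handle of $S$. Given $\gamma\in\pi_1(\mathrm{Fr}(M\setminus B_0))$, drag $B_1$ around $\gamma$ by an ambient isotopy $\phi_t$ fixing $B_0$ and $\partial M$. The map $\phi_1$ is the identity on both feet, so it extends over the handle to a diffeomorphism $\sigma_\gamma$ of $M'$. By isotopy extension, $\gamma\mapsto\sigma_\gamma$ is a homomorphism to the mapping class group. This is the usual disc-pushing homomorphism.

**Lemma 3.** *The operator $N_\gamma=F(\sigma_\gamma)-\mathrm{id}$ depends only on $[\gamma]\in\mathcal H(M)$, and is additive in $[\gamma]$.*

*Proof.* The map $(x,t)\mapsto(\phi_t(x),t)$, extended by the identity on the handle, is a diffeomorphism of $S$. It restricts to the identity on $M$ and to $\sigma_\gamma$ on $M'$. Therefore
$$\sigma_\gamma\circ S=S,\qquad T\circ\sigma_\gamma=T.\tag{1}$$
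These equalities respect homology orientations. Indeed $H^+=0$, and the action on $H_1$ is unipotent: it fixes $H_1(M)$ and changes a loop over the handle by a class in $H_1(M)$.

By (1) and (E), for all $\gamma$ and $\delta$,
$$\operatorname{im}N_\delta\subset\ker F(T)=\operatorname{im}F(S)\subset\ker N_\gamma .$$
Thus $N_\gamma N_\delta=0$, and so $N_{\gamma\delta}=N_\gamma+N_\delta$. A homomorphism to an abelian group factors through the abelianization, which here is $\mathcal H(M)$. ∎

### Step 2. The double of a 2-handle

For a framed knot $K\subset M$, let $D(K):M\to M$ be the double of the 2-handle cobordism on $K$.

**Lemma 4.** *There is an affine function $f:\mathcal H(M)\to\operatorname{End}F(M)$, meaning a constant plus a homomorphism, such that $F(D(K))=\pm f([K])$ for every oriented framed knot $K$.*

*Proof.* Isotope every knot to meet a fixed small ball in a fixed oriented framed diameter. Let $\mu$ be a meridian of this diameter. Let $P:M\to M'$ be the 0-framed 2-handle on $\mu$. Let $S:M\to M'$ be the 1-handle cobordism obtained by putting a dot on $\mu$ instead. Each $K$ then becomes a knot in $M'$ that runs once over the 1-handle. Let $G_K$ be the 2-handle cobordism on this knot. Then
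$$G_K\circ S=\mathrm{id}_M,\qquad G_K\circ P=D(K).\tag{2}$$

The first equality is handle cancellation. The second says that a 2-handle is doubled by adding a 0-framed meridian [GS, Example 4.6.3]; we have attached the meridian first. Each equality identifies the outgoing end of $G_K$ with $M$. The two identifications agree outside a solid torus around $K$. They are therefore isotopic, since a solid torus has trivial mapping class group rel boundary.

Fix one knot $K_0$. Outside the 1-handle, $K$ and $K_0$ are framed arcs from $B_1$ to $B_0$. Drag $B_1$ along the arc of $K$ until it is next to $B_0$, which shrinks that arc. Then drag it back along the arc of $K_0$. The resulting slide $\sigma_\gamma$ carries $K$ to $K_0$ with their framings, and $[\gamma]=[K]-[K_0]$.

Hence $G_{K_0}\circ\sigma_\gamma=g\circ G_K$ for some diffeomorphism $g$ of $M$. Precomposing with $S$ and using (1) and (2) shows that $g$ is the identity morphism. So
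$$D(K)=G_{K_0}\circ\sigma_\gamma\circ P .\tag{3}$$
By Lemma 3 we may take $f(x)=F(G_{K_0})\,(\mathrm{id}+N_{x-[K_0]})\,F(P)$. ∎

### Step 3. The determinant

*Proof of Theorem 2.* Handles with disjoint attaching regions can be attached in either order. Consequently, if two collections of handles are attached in disjoint regions, the double of their union is the composite of their doubles.

Let $V:Y\to M$ consist of the $m$ 1-handles. For a framed link $L=(L_1,\dots,L_m)$ in $M$, let $W_L$ be $V$ followed by 2-handles on $L$. Then $D(W_L)=\overline V\circ D(L_m)\circ\cdots\circ D(L_1)\circ V$, so
$$F(D(W_L))=\pm F(\overline V)\,f([L_m])\cdots f([L_1])\,F(V).\tag{4}$$

Let $a_i$ be a framed knot that crosses the $i$th belt sphere once, positively, and misses the others. We can evaluate (4) in two cases.

1. If $L=(a_1,\dots,a_m)$, all handles cancel, and (4) is $\pm\mathrm{id}$.
2. If $L$ misses some belt sphere, that 1-handle is disjoint from all the other handles. Then $D(W_L)$ has a factor $T\circ S$, and (4) is zero by (E).

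Now let $K_1,\dots,K_m$ be the attaching circles of $W$. Sliding and reordering 2-handles performs column operations, so we may assume $c_{ij}=0$ for $i>j$. Write $[K_j]=y_j+\sum_{i\le j}c_{ij}[a_i]$. Both $y_j$ and $0$ are represented by framed knots missing all belt spheres. Since $f$ is affine,
$$f([K_j])=\sum_{i\le j}c_{ij}f([a_i])+f(y_j)-\Big(\sum_{i\le j}c_{ij}\Big)f(0).$$

Substitute this into (4) and expand. Each term is an integer multiple of (4) for some $m$-component link. By case 2, it vanishes unless every $a_i$ occurs. By triangularity, this forces the $j$th factor to be $c_{jj}f([a_j])$ for every $j$. By case 1, that term is $\pm c_{11}\cdots c_{mm}\cdot\mathrm{id}$. ∎

## 3. Proof of (a) and (b)

Some theories use a basepoint, and a framed path in $W$. We may assume the path is vertical and misses the handles. Indeed, $\pi_1(Y_+)\to\pi_1(W)$ is onto, so moving and rotating the upper endpoint of a vertical path realizes every framed path up to isotopy.

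### Heegaard Floer homology

For closed manifolds, delete a ball around the basepoint, so that $\Sigma=S^2$. For sutured manifolds, $\Sigma$ is the sutured boundary. The cobordism maps, summed over $\mathrm{Spin}^c$ structures, are well defined and functorial [OS, JTZ, Z2, Ju].

By definition ([OS, §4.3], [Ju, §7]), the 1- and 3-handle maps are computed in a diagram where $CF(M')=CF(M)\otimes\langle\theta^+,\theta^-\rangle$ as a chain complex. They are
$$S:\ x\mapsto x\otimes\theta^+,\qquad T:\ x\otimes\theta^+\mapsto0,\quad x\otimes\theta^-\mapsto x .$$
This gives (E), and Theorem 2 gives (a).

For $HF^-$ and $HF^\infty$ with uncompleted coefficients, we must say which $\mathrm{Spin}^c$ structures are summed. On $M'$, keep those whose $c_1$ vanishes on the new belt sphere. These are the ones the diagram above computes. With this restriction, a $\mathrm{Spin}^c$ structure has at most one extension over each of $S,T,P,G_K$, so all the maps are defined.

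In $D(K)$, that belt sphere is homologous to the doubled cocore of the 2-handle. By the composition law [OS, Theorem 3.4], Section 2 therefore holds verbatim if, on each double, we sum over the structures whose $c_1$ vanishes on the doubled cocores. For a rational homology cobordism this excludes nothing, because the cocores are torsion in $H_2(W,Y_+)$.

Finally, $\widehat{HFI}(Y)$ is the homology of the cone of $1+\iota$ on $\widehat{CF}(Y)$ [HM]. Over a field, it is isomorphic to the homology of the cone of $1+\iota_*$ on $\widehat{HF}(Y)$. Cobordism maps commute with $\iota_*$, by conjugation invariance ([OS, Theorem 3.6], [HM]). So (a) makes the pair $(\widehat{HF}(Y_-),\iota_*)$ a summand of $(\widehat{HF}(Y_+),\iota_*)$, and the same holds for the cones.

### Instanton homology

A pair $(Y,w)$ is *admissible* if $w$ is a closed 1-manifold in the closed 3-manifold $Y$ that meets some closed oriented surface an odd number of times. The group $I(Y,w)$ is finite-dimensional and depends, up to isomorphism, only on $Y$ and $[w]\bmod 2$. It is functorial for homology-oriented cobordisms [Do, KM2]. We use Floer's exact triangle ([BD], [Sc, Theorem 2.1]):

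> Let $J\subset Y\setminus w$ be a framed knot with meridian $\mu$. Suppose each of $(Y,w)$, $(Y_0(J),w\cup\mu)$, $(Y_1(J),w)$ is admissible or a homology sphere. Then their instanton groups form an exact triangle. Its maps are induced by the 2-handle cobordisms, with bundles that are products over the exterior of $J$.

Apply Section 2 to the exteriors of $w$ in admissible pairs, with cobordisms carrying $w\times I$. Three facts together give (E).

- $I(S)$ is injective and $I(T)$ is surjective, because each of these handles can be cancelled by a 2-handle.
- $I(T)I(S)=0$. Indeed, $T\circ S=(M\times I)\mathbin\#(S^1\times S^3)$. Reflect both factors of $S^1\times S^3$, and isotope this map to fix a ball. This gives an orientation-preserving diffeomorphism of $T\circ S$ rel boundary that reverses the homology orientation. So $I(T\circ S)=-I(T\circ S)$.
- $\dim I(M',w)\le2\dim I(M,w)$. Apply the triangle to a small unknot $J$, starting from $w\cup\mu$. The three terms are $I(M,w)$, $I(M',w)$ and $I(M,w)$.

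Theorem 2 now gives
$$I(D(W))=\pm d\cdot\mathrm{id}\quad\text{on }I(Y,w),\text{ for every admissible }(Y,w).\tag{5}$$

The groups $I^\sharp$ and $SHI$ are defined as subspaces of $I(\widehat Y,w)$, where $\widehat Y$ is $Y\mathbin\#T^3$ or a sutured closure [KM1]. Their cobordism maps are the restrictions of the maps obtained by attaching the same handles to $\widehat Y$. So (5) gives (b).

The statements for knots in [DLVW] follow by taking exteriors with two meridional sutures. This is immediate for $\widehat{HFK}$ and $KHI$. For $I^\natural$, excision identifies the group with a quotient of $I(\widehat Y,w)$ [KM3, §5]. The excision cobordism is a product over the knot exterior, so it commutes with our handle attachments, and (5) descends.

## 4. Homology spheres

If $Y_\pm$ are homology spheres, then $d=1$, because $H_1(Y_+)\to H_1(W)$ is onto.

Call a homology sphere $Y$ *good* if $I(D(W))$ is invertible for every ribbon integer homology cobordism $W$ starting at $Y$. The sphere $S^3$ is good, since $I(S^3)=0$. We claim that, for any knot $J\subset Y$, the manifold $Y$ is good if and only if $Y_1(J)$ is.

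Take $W$ starting at either manifold. Its handles are attached in a neighbourhood of a graph, which we may isotope off the surgery solid torus. We can then attach the same handles to $Y$, $Y_0(J)$ and $Y_1(J)$, with the same matrix $(c_{ij})$. The three doubles act on the triangle
$$\cdots\to I(Y)\to I(Y_0(J),\mu)\to I(Y_1(J))\to I(Y)\to\cdots .\tag{6}$$
They commute with its maps up to sign, because disjoint handle attachments commute. The action on $I(Y_0(J),\mu)$ is invertible by (5). The five lemma proves the claim.

Every homology sphere is reached from $S^3$ by a sequence of $\pm1$-surgeries on knots [Sa], and a $-1$-surgery is the inverse of a $+1$-surgery. So every homology sphere is good, and $I(W)$ is split injective.

The passage to the equivariant groups is linear algebra, as in [DLVW]. These groups are functors of a complex $\widetilde C=C\oplus\mathbb Q\oplus C[3]$, where $(C,\partial)$ is Floer's complex [Da, §2]. Its differential is lower triangular with diagonal $(\partial,0,-\partial)$. A homology cobordism acts by a lower triangular map with diagonal $(\lambda,1,\lambda)$, where $\lambda$ is its map on $C$. Homotopies of the form $\operatorname{diag}(k,0,-k)$ do not change the induced equivariant maps.

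For $\overline W\circ W$, we have shown that $\lambda$ is a quasi-isomorphism. Split $C$ as its homology plus a contractible complex. This gives $k$ such that $\lambda+\partial k+k\partial$ is invertible. The homotopy $\operatorname{diag}(k,0,-k)$ then makes the map on $\widetilde C$ triangular with invertible diagonal. Hence $D(W)$ acts invertibly on $\hat I$, $\check I$ and $\bar I$.

This completes the proof of every summand statement in Theorem 1. ∎

## 5. Complement: the double is the identity on $I(Y)$

Let $Y=Y_-$ be a homology sphere, let $d=1$, and put $Z=D(W)$. We show that $I(Z)$ is both unipotent and diagonalizable.

**Unipotence.** We first show that, when $d=1$ and the double has its canonical homology orientation, the sign in (5) is $+$. Slide handles until $(c_{ij})$ is the identity matrix. Choose disjoint framed knots $K_j'$ with $[K_j']=[K_j]$, where $K_j'$ crosses the $j$th belt sphere once and misses the others. Attaching the 2-handles along the $K_j'$ instead gives a product.

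Apply (3) with $K_0=K_j'$. It shows that $D(W)$ is obtained from a factorization of the product by inserting slides $\sigma_\gamma$ with $[\gamma]=0$. These act trivially on Floer homology, by Lemma 3. They also act trivially on ordinary homology, so they do not affect the Mayer–Vietoris rule for composing homology orientations [Sc, §8]. Hence the sign is $+$.

With canonical homology orientations, the doubles commute exactly with the maps in (6): both composites in each square carry the homology orientation of the 2-handle cobordism. If an endomorphism of an exact triangle is nilpotent on two terms, it is nilpotent on the third. The induction of Section 4, applied to $I(Z)-\mathrm{id}$, shows that $I(Z)$ is unipotent.

**Diagonalizability.** Let $\Lambda\subset Y$ be a graph near which all handles are attached. We may take it to lie in a smoothly embedded surface. With cylindrical ends, $Z$ is $Y\times\mathbb R$ modified near $\Lambda\times\{0\}$. Choose metrics $g_n$ on $Z$ that equal a fixed product metric outside the $1/n$-neighbourhood of $\Lambda\times\{0\}$.

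Choose a small holonomy perturbation on $Y$ with nondegenerate critical points and with all trajectories of index less than 8 regular [Do, §5.5]. We may support it in finitely many thin tubes missing $\Lambda$, since the transversality argument needs only a dense family of loops. For large $n$, use this perturbation at all times on $Z$, as in [BD]. Add secondary perturbations tending to zero to achieve transversality.

Fix generators $\alpha\ne\beta$ of $C$. A connection on $Y\times\mathbb R$ from $\alpha$ to $\beta$ has index $8(E-E_0)$, where $E$ is its perturbed topological energy and $E_0$ depends only on $\alpha,\beta$. The same formula holds on $Z$. To see this, close up either manifold using a fixed path from $\beta$ to $\alpha$. The result is a homology $S^1\times S^3$, on which the index is $8c_2$.

Suppose that, for infinitely many $n$, there is an index-zero solution on $(Z,g_n)$ from $\alpha$ to $\beta$. The energies of these solutions tend to $E_0$. By Uhlenbeck–Floer compactness [Do, Chapter 5], a subsequence converges, away from $\Lambda\times\{0\}$ and finitely many bubble points. The limit is a broken trajectory from $\alpha$ to $\beta$ of energy at most $E_0$, except that one piece is undefined along $\Lambda\times\{0\}$. Near that graph it is anti-self-dual with finite energy.

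By Sibner–Sibner [SS], a finite-energy $SU(2)$ connection singular along a surface has a limiting meridional holonomy, locally constant up to conjugacy, and the singularity is removable if this holonomy is trivial. Apply this to the surface containing $\Lambda\times\{0\}$. The holonomy is trivial, because our connection is smooth at the points of the surface off the graph. So the connection extends, smoothly by elliptic regularity.

We obtain a broken trajectory on $Y\times\mathbb R$ from $\alpha$ to $\beta\neq\alpha$ of total index at most $0$. This contradicts regularity. Hence, for large $n$, the chain map of $Z$ is diagonal, and $I(Z)$ is diagonalizable. Being unipotent, it is the identity. ∎
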